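# A Short Proof of the Non-Adaptive Inner Bounds for the Two-Way Wiretap Channel with or without Cost Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Chen established inner bounds on the strong joint and individual secrecy capacity regions of the two-way wiretap channel, with and without peak cost constraints. We prove all of these bounds by one short argument with i.i.d. codebooks. A single application of Jensen's inequality controls both the information leakage and the decoding error. The peak constraint is enforced afterwards: a user whose input is too expensive sends a fresh sample of its own input, conditioned on being affordable. The resulting loss in secrecy depends neither on the block length nor on the alphabets. The proof uses no types, no constant composition codes and no discretization of the channel, and it treats finite and continuous alphabets together.

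## I. Introduction

### A. Two-way wiretap channel (preceding studies)

The two-way wiretap channel (TW-WC) combines Shannon's two-way channel [2] with Wyner's eavesdropper [3]. Two users exchange messages, and the signal of each helps to hide that of the other. Achievable regions under weak secrecy were found in [4], [5] for the joint criterion and in [6] for the individual criterion. Pierrot and Bloch [7] obtained strong joint secrecy through channel resolvability.

Hayashi and Chen [1] proved inner bounds for non-adaptive codes under both strong criteria. Their Theorem 1 has no cost constraint. Its proof combines Gallager's error bound, a Rényi resolvability bound and Fourier–Motzkin elimination. The same tools underlie their recent work on one-sided secrecy [8].

### B. Wiretap channel with cost constraint (preceding studies)

A peak constraint requires every possible output of a stochastic encoder to be affordable. This is awkward when the encoder adds noise to its codewords. For one sender, Han, Endo and Sasaki [9] build the constraint into the distribution of the random code. Sreekumar et al. [10] show that a second auxiliary variable is needed for capacity, and they indicate how constant composition codes give the peak constraint.

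Theorem 2 of [1], which contains Theorem 1, treats the TW-WC under peak constraints. Its proof draws codewords from type classes and the added noise from conditional type classes. It then derives new resolvability and error bounds for this ensemble, in terms of a modified Rényi information. Continuous channels are reached by discretizing the inputs and the legitimate outputs.

### C. Our contributions

We prove Theorems 1 and 2 of [1], together with the time-sharing extension stated there. Three observations shorten the argument.

1. **The cost can be ignored while the code is built.** Lemma 2 turns any code that violates the constraints with probability $\epsilon$ into one that never does. A leakage $\ell$ becomes at most $(\ell+h(\epsilon))/(1-\epsilon)$, where $h$ is the binary entropy. The weak law of large numbers is therefore all we need to know about the cost. This replaces the whole constant composition analysis.
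2. **Reliability follows from the secrecy estimate.** The chain rule turns the resolvability inequality into a bound on the legitimate receiver's equivocation, so no separate channel coding bound is needed.
3. **Only the auxiliary variables need to be finite.** Quantizing them leaves the inputs, the outputs and the costs unchanged, and it cannot increase the eavesdropper's informations.

Several ingredients are known. Secrecy via resolvability in relative entropy goes back to Hayashi [11]. The Jensen step in Lemma 1 is that of Hou and Kramer [12], and a Rényi version for two senders is [1, Lemma 2]. Yassaee, Aref and Gohari [13] analyze decoding by a similar step. We claim no novelty for Lemma 1, for quantization, or for the time-sharing variable, which plays the same role as in [10].

The closest precedent we know for Lemma 2 is due to Graves and Wong [14]. They encode an independent message with a fixed probability in order to trade error for leakage. In Lemma 2 the resampling is triggered by the cost and conditioned on affordability. We have not seen that lemma elsewhere.

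### D. Outline

Section II gives the model and the theorem, and derives the statements of [1] from it. Section III contains the proof. Section IV concludes the paper.

## II. Channel model and strong secrecy result

### A. Formulation

The channel $W=P_{Y_1Y_2Z|X_1X_2}$ is memoryless, and its alphabets are arbitrary standard Borel spaces. Logarithms are natural. For a set $S$ of users we write $V_S=(V_i)_{i\in S}$, and similarly for other variables.

In a *code* of length $n$, the messages $M_1,M_2$ are independent and uniform on finite sets. User $i$ generates $X_i^n$ from $M_i$ using private randomness, and estimates the other message from $(X_i^n,Y_i^n)$. In the terms of [1], this is a non-adaptive code with decoders of the second type. Let $P_e$ be the probability that at least one estimate is wrong.

Given measurable real cost functions $g_i$ and numbers $c_i$, the *peak constraint* requires that $X_i^n$ always lie in

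$$A_i:=\Big\{x^n:\ \sum_{t=1}^n g_i(x_t)\le nc_i\Big\}.$$

The choice $g_i=0$, $c_i=0$ gives the problem without cost constraint.

The joint and individual criteria, $\sigma\in\{\mathrm J,\mathrm I\}$, correspond to the families

$$\mathcal T_{\mathrm J}=\{\{1,2\}\},\qquad \mathcal T_{\mathrm I}=\{\{1\},\{2\}\}.$$

A pair $(R_1,R_2)$ belongs to $\mathcal C_\sigma^{c_1,c_2}$ if there is a sequence of codes, indexed by the length $n$ and obeying the peak constraints, whose rates tend to $(R_1,R_2)$ and for which

$$P_e\to0,\qquad I(M_T;Z^n)\to0\quad\text{for all }T\in\mathcal T_\sigma .$$

This set is called $\mathcal C^{P,c_1,c_2}_{\sigma,S,N,2}$ in [1].

### B. Capacity region (with or without cost constraint)

Consider a distribution

$$P=P_U\,P_{V_1X_1|U}\,P_{V_2X_2|U}\,W$$

with $U$ finite. Let $O_1=(X_2,Y_2)$ and $O_2=(X_1,Y_1)$, so that $O_i$ is the observation from which $M_i$ is decoded. Put

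$$\alpha_i:=I(V_i;O_i|U),\qquad \beta_S:=I(V_S;Z|U).$$

By conditional independence, $\alpha_1=I(V_1;Y_2|X_2,U)$ and $\alpha_2=I(V_2;Y_1|X_1,U)$.

We call $P$ *admissible* if each $g_i(X_i)$ is integrable with $\mathbb E g_i(X_i)\le c_i$, and $\beta_{12}<\infty$. The last condition loses nothing, since otherwise the following regions are empty or undefined:

$$\begin{aligned}
\mathcal R_{\mathrm J}(P)&:=\{(R_1,R_2):\ 0\le R_i\le\alpha_i-\beta_i\ (i=1,2),\ \ R_1+R_2\le\alpha_1+\alpha_2-\beta_{12}\},\\
\mathcal R_{\mathrm I}(P)&:=\{(R_1,R_2):\ 0\le R_i\le\alpha_i-\beta_i\ (i=1,2),\ \ \max\{R_1,R_2\}\le\alpha_1+\alpha_2-\beta_{12}\}.
\end{aligned}$$

**Theorem 1.** *For $\sigma\in\{\mathrm J,\mathrm I\}$, the set $\mathcal C_\sigma^{c_1,c_2}$ contains the closure of the union of $\mathcal R_\sigma(P)$ over all admissible $P$.*

Let $\mathcal R_\sigma^{c_1,c_2}$ be the closed convex hull of the regions $\mathcal R_\sigma(P)$ for admissible $P$ with constant $U$. This is the inner bound of [1].

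**Corollary 1** ([1, Theorems 1 and 2], with time sharing)**.** *We have $\mathcal R_\sigma^{c_1,c_2}\subset\mathcal C_\sigma^{c_1,c_2}$. More generally, if $(\lambda_j)$ is a finite probability vector and $\sum_j\lambda_jc_i^j\le c_i$ for $i=1,2$, then*

$$\sum_j\lambda_j\,\mathcal R_\sigma^{c_1^j,c_2^j}\subset\mathcal C_\sigma^{c_1,c_2}.$$

*Proof.* Every point on the left is a limit of finite convex combinations of points $R^u\in\mathcal R_\sigma(P^u)$, where the correspondingly averaged costs are at most $c_1$ and $c_2$. Let $U$ select $P^u$ with the weights of the combination. The resulting $P$ is admissible, and its $\alpha_i$ and $\beta_S$ are the averages of those of the $P^u$. The regions are defined by linear inequalities, so the combination lies in $\mathcal R_\sigma(P)$. Apply Theorem 1. ∎

## III. Proof of Theorem 1

Apart from basic probability and the elementary properties of mutual information, we use only the following standard fact [15]:

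$$I(V;O)=\sup_q I(q(V);O),\tag{1}$$

where $q$ ranges over measurable maps with finite range.

### A. Single shot analysis

Let $V_1,\dots,V_k$ be independent finite-valued variables, jointly distributed with an arbitrary variable $O$. We need only $k=1$ and $k=2$. For $S\subset[k]:=\{1,\dots,k\}$, put

$$f_S(v_S,o):=\frac{P_{V_S|O}(v_S|o)}{P_{V_S}(v_S)},\qquad F_S:=f_S(V_S,O),\qquad F_\emptyset:=1.$$

The *list experiment* is the following. For each $i$, draw a list $B_i$ of $L_i$ entries from $P_{V_i}$ and a uniform position $K_i$, all independently. Set $V_i=B_i(K_i)$, and draw $O$ from $P_{O|V}$. Then $(V,O)$ has its original law. Write $L_S=\prod_{i\in S}L_i$, and drop the subscripts when $k=1$.

**Lemma 1.** *For $0<s\le1$,*

$$I(B;O)\le\frac1s\sum_{S\ne\emptyset}L_S^{-s}\,\mathbb E F_S^{\,s}.\tag{2}$$

*If $k=1$, then also*

$$H(K|B,O)\le\frac1s\,L^s\,\mathbb E F^{-s}.\tag{3}$$

*Proof.* By Bayes' rule, $f_{[k]}(v,\cdot)$ is the density of $P_{O|V=v}$ with respect to $P_O$. Hence

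$$I(B;O)=\mathbb E\log\Big(\frac1{L_{[k]}}\sum_{j_1,\dots,j_k}f_{[k]}\big(B_1(j_1),\dots,B_k(j_k),O\big)\Big).$$

Condition on $(K,V,O)$. The unselected entries remain independent, with their original laws. A term for which $\{i:j_i=K_i\}=S$ therefore has conditional mean $F_S$, because averaging sums the posterior over the coordinates outside $S$. There are at most $L_{[k]}/L_S$ such terms, so Jensen's inequality gives

$$I(B;O)\le\mathbb E\log\Big(1+\sum_{S\neq\emptyset}\frac{F_S}{L_S}\Big).\tag{4}$$

For $k=1$ we have $I(B,K;O)=I(V;O)=\mathbb E\log F$. The chain rule and (4) then give

$$H(K|B,O)=\log L-\mathbb E\log F+I(B;O)\le\mathbb E\log\Big(1+\frac LF\Big).\tag{5}$$

Finally, $s\log(1+\sum x_S)\le\log(1+\sum x_S^s)\le\sum x_S^s$ for nonnegative $x_S$. This turns (4) and (5) into (2) and (3). ∎

The next lemma deals with the cost. It applies to any code and any measurable sets $A_1,A_2$.

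**Lemma 2.** *Suppose that, for a given code, the event $G=\{X_1^n\in A_1,\ X_2^n\in A_2\}$ has probability $1-\epsilon>0$. Then the encoders can be changed so that the inputs always lie in $A_1$ and $A_2$, the error probability grows by at most $\epsilon$, and the eavesdropper's new observation $\tilde Z^n$ satisfies*

$$I(M_T;\tilde Z^n)\le\frac{I(M_T;Z^n)+h(\epsilon)}{1-\epsilon}\qquad\text{for every }T\subset\{1,2\}.\tag{6}$$

*Proof.* Let $\mu_i$ be the law of $(M_i,X_i^n)$ conditioned on $X_i^n\in A_i$. User $i$ first runs the old encoder.

- If $X_i^n\in A_i$, it sets $(\tilde M_i,\tilde X_i^n)=(M_i,X_i^n)$.
- Otherwise, it draws $(\tilde M_i,\tilde X_i^n)$ from $\mu_i$ with fresh private randomness.

It then sends $\tilde X_i^n$. Nothing changes on $G$, which proves the claim about the error.

For messages $m,m'$ and a measurable set $D$,

$$\Pr\{M_i=m,\ \tilde M_i=m',\ \tilde X_i^n\in D\}=\mu_i(\{m'\}\times D)\,\Big(\mathbf 1_{m=m'}\Pr\{X_i^n\in A_i\}+\Pr\{M_i=m,\ X_i^n\notin A_i\}\Big).$$

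The second factor does not involve $D$, so $M_i-\tilde M_i-\tilde X_i^n$ is a Markov chain. That factor sums to one over $m$, so $(\tilde M_i,\tilde X_i^n)$ has law $\mu_i$.

The two users act independently, and $G$ is the intersection of one event for each user. Hence $M_T-\tilde M_T-\tilde Z^n$ is a Markov chain, and $(\tilde M_T,\tilde Z^n)$ has the law of $(M_T,Z^n)$ given $G$. Therefore

$$(1-\epsilon)\,I(M_T;\tilde Z^n)\le(1-\epsilon)\,I(M_T;Z^n|G)\le I(M_T;Z^n|\mathbf 1_G)\le I(M_T;Z^n)+H(\mathbf 1_G),$$

which is (6). ∎

*Remark 1.* Replacing unaffordable inputs by a fixed word would not give (6). Let $Z=X_1\oplus X_2$, with $X_1^n=M_1$ and $X_2^n$ both uniform on $\{0,1\}^n$. Nothing leaks about $M_1$. If User 2 switches to a fixed word on an event of probability $\epsilon$, the leakage becomes at least $\epsilon n\log2-h(\epsilon)$. Resampling keeps the jamming in place and avoids the factor $n$.

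### B. Exponential evaluation

Now let $U,V_1,\dots,V_k$ be finite-valued, with the $V_i$ independent given $U$, and let $O$ be arbitrary. Draw $U^n$ i.i.d. Given $U^n$, perform the list experiment for the law $\prod_tP_{VO|U=U_t}$, with list sizes satisfying $\frac1n\log L_i\to\rho_i$.

**Lemma 3.** *(a) If $\sum_{i\in S}\rho_i>I(V_S;O|U)$ for all $S\ne\emptyset$, then $I(B;O^n|U^n)\to0$.*

*(b) If $k=1$ and $\rho<I(V;O|U)$, then $H(K|U^n,B,O^n)\to0$.*

*In both cases the convergence is exponential.*

*Proof.* For a single letter, put $F_S=P(V_S|U,O)/P(V_S|U)$ and $\psi_S(s)=\log\mathbb EF_S^{\,s}$. The variable $F_S$ is bounded because $U$ and $V_S$ are finite-valued. Also $\mathbb E[F_S^{-1}|U,O]\le\sum_{v_S}P(v_S|U)=1$. So $\psi_S$ is finite on $[-1,1]$. It is therefore differentiable at $0$, with

$$\psi_S(0)=0,\qquad\psi_S'(0)=\mathbb E\log F_S=I(V_S;O|U).$$

Apply Lemma 1 for each value of $U^n$ and average. The $n$-letter ratio is a product of $n$ independent copies of $F_S$, so the bounds (2) and (3) become

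$$\frac1s\sum_{S\neq\emptyset}L_S^{-s}e^{n\psi_S(s)}\qquad\text{and}\qquad\frac1s\,L^se^{n\psi(-s)}.$$

Under the respective hypotheses, these decay exponentially for a small fixed $s>0$. ∎

### C. Reliability and strong secrecy analysis

**Lemma 4.** *Let $P$ be admissible and let $R_i,r_i\ge0$. Then $(R_1,R_2)\in\mathcal C_\sigma^{c_1,c_2}$ if the following conditions hold.*

1. *$V_1$ and $V_2$ are finite-valued.*
2. *For each $i$, either $\mathbb Eg_i(X_i)<c_i$, or $g_i(X_i)\le c_i$ almost surely.*
3. *$R_i+r_i<\alpha_i$ whenever $R_i>0$.*
4. *$\sum_{i\in S}r_i+\sum_{i\in S\setminus T}R_i>\beta_S$ for all $S\ne\emptyset$ and $T\in\mathcal T_\sigma$.*

*Proof.* *Codebook generation.* Draw $U^n$ i.i.d. from $P_U$. Given $U^n$, fill an array $B_i$ with $\lceil e^{nR_i}\rceil$ rows and $\lceil e^{nr_i}\rceil$ columns, drawing all entries independently from $\prod_tP_{V_i|U=U_t}$. The codebook is $C=(U^n,B_1,B_2)$.

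*Encoding.* User $i$ picks a uniform position $K_i$ in row $M_i$ and reads the entry $V_i^n$. It generates $X_i^n$ from $(U^n,V_i^n)$ letter by letter, according to $P_{X_i|UV_i}$.

*Decoding.* The estimate $\hat M_i$ maximizes the posterior $\pi_i$ of $M_i$ given $(C,O_i^n)$.

The following three estimates are averaged over $C$.

*Reliability.* If $R_i=0$, there is only one message. Suppose that $R_i>0$. Given $U^n$, the other user's input is independent of User $i$'s variables and has the product law prescribed by $P$. So $(B_i,K_i,O_i^n)$ is the experiment of Lemma 3(b), with $\rho=R_i+r_i$. Using $1-x\le-\log x$ and condition 3, we get

$$\Pr\{\hat M_i\ne M_i\}\le\mathbb E[1-\pi_i(M_i)]\le H(M_i|C,O_i^n)\le H(K_i|U^n,B_i,O_i^n)\to0.$$

*Secrecy.* Fix $T\in\mathcal T_\sigma$. Let $B_i'$ be row $M_i$ of $B_i$ if $i\in T$, and the whole of $B_i$ otherwise. Given $(C,M_T)$, the words $V_1^n$ and $V_2^n$ are independent uniform picks from $B_1'$ and $B_2'$. Thus $(C,M_T)-(U^n,B')-Z^n$ is a Markov chain.

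Moreover, $(B',Z^n)$ comes from the experiment of Lemma 3(a), with $\rho_i=r_i$ for $i\in T$ and $\rho_i=R_i+r_i$ otherwise. By condition 4,

$$I(M_T;Z^n|C)\le I(M_T,B;Z^n|U^n)\le I(B';Z^n|U^n)\to0.$$

*Cost.* Each $X_i^n$ is i.i.d. with law $P_{X_i}$. Condition 2 and the weak law of large numbers give $\Pr\{X_i^n\notin A_i\}\to0$.

Now add the error probability, the leakages for $T\in\mathcal T_\sigma$, and the probability of violating a constraint. The average of this sum over $C$ tends to zero. For each $n$, fix a codebook whose sum is at most the average, and apply Lemma 2 to it. ∎

### D. Deriving the achievable region under strong secrecy

Fix an admissible $P$, a pair $(R_1^*,R_2^*)\in\mathcal R_\sigma(P)$, and $\eta>0$. We arrange the four conditions of Lemma 4 for a pair within $3\eta$ of $(R_1^*,R_2^*)$ in each coordinate.

*Conditions 3 and 4.* Put

$$R_i=\max\{R_i^*-3\eta,\,0\},\qquad r_i=\min\{\alpha_i-R_i^*,\,\beta_{12}\}+2\eta.$$

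The minimum keeps $r_i$ finite when $\alpha_i=\infty$. Condition 3 is immediate.

Condition 4 holds for $S$ if the minimum equals $\beta_{12}$ for some $i\in S$, because $\beta_S\le\beta_{12}$. Otherwise $r_i=\alpha_i-R_i^*+2\eta$ for all $i\in S$, and the inequalities defining $\mathcal R_\sigma(P)$ give

$$\begin{aligned}
S=\{i\}:&\qquad r_i\ge\beta_i+2\eta,\\
S=T=\{1,2\}:&\qquad r_1+r_2\ge\beta_{12}+4\eta,\\
S=\{1,2\},\ T=\{i\}:&\qquad r_1+r_2+R_{3-i}\ge\alpha_1+\alpha_2-R_i^*+\eta\ge\beta_{12}+\eta.
\end{aligned}$$

We now keep $R_i$ and $r_i$ fixed and modify $P$.

*Condition 1.* Replace each $V_i$ by a finite-valued function of $V_i$. No $\beta_S$ increases, so condition 4 is preserved. By (1), applied to each of the finitely many values of $U$, a sufficiently fine function also preserves condition 3.

*Condition 2.* Choose a letter $x_i^\circ$ with $g_i(x_i^\circ)<c_i$ if one exists. If none exists, then $\mathbb Eg_i(X_i)\le c_i$ forces $g_i(X_i)=c_i$ almost surely, and we choose $x_i^\circ$ with cost $c_i$.

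Give $U$ one new value, of probability $\delta>0$, at which both $V_i$ are constant and $X_i=x_i^\circ$. Condition 2 now holds. All the $\alpha_i$ and $\beta_S$ are multiplied by $1-\delta$, so conditions 3 and 4 survive for small $\delta$.

Lemma 4 now gives $(R_1,R_2)\in\mathcal C_\sigma^{c_1,c_2}$. Since $\eta$ was arbitrary, it remains to see that $\mathcal C_\sigma^{c_1,c_2}$ is closed.

Take a convergent sequence of achievable pairs. Choose $n_1<n_2<\cdots$ so that, for $n\ge n_j$, the codes for the $j$th pair have error, leakages and deviation in rate at most $1/j$. Using these codes for $n_j\le n<n_{j+1}$ achieves the limit. This proves Theorem 1. ∎

*Remark 2.* Suppose that $\mathbb Ee^{\theta g_i(X_i)}<\infty$ for some $\theta>0$ and both $i$. This covers the case without cost, finite input alphabets, and Gaussian inputs with quadratic cost. Chernoff's bound then makes $\epsilon$ in Lemma 2 exponentially small. So the error and the leakage decay exponentially at every pair $(R_1,R_2)$ constructed above. We do not reproduce the particular exponents of [1, Lemmas 4 and 7], which are not part of the theorems.

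## IV. Conclusion

We have derived the inner bounds of [1] from two single shot statements. The first is a Jensen estimate that yields both secrecy and reliability. The second is a resampling rule that turns a constraint satisfied with high probability into one satisfied always.

The resampling rule uses only the independence of the senders and the fact that each constraint concerns a single sender. It therefore applies equally to non-adaptive codes with more users. It does not apply as it stands to adaptive codes, whose inputs depend on past outputs.
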